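\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newtheorem*{maintheorem}{Main theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\begin{document}
\title[Brody curves on a blown-up Jacobian]{A blown-up Jacobian with dense
entire curves and only degenerate Brody curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Winkelmann's theorem that a projective manifold
can have dense entire curves through all its points while its Brody curves
lie in a hypersurface. The example is a blow-up of the Jacobian of
$y^2=x^7-1$ and is defined over a number field.
\end{abstract}
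\maketitle

\section{Introduction}
Let $X$ be a compact complex manifold with a hermitian metric.
A non-constant holomorphic map $f:\C\to X$ is called an \emph{entire curve},
and a \emph{Brody curve} if moreover $\sup\|f'\|<\infty$. By compactness,
it does not matter which metric is used.

Brody's lemma (\cite{B}) produces a Brody curve from any entire curve,
but gives no control over its position. Winkelmann showed that such control
is impossible in general, first for a domain in a torus (\cite{W1}) and
then for a projective threefold (\cite{W2}; see also \cite{W3}).

The threefold in \cite{W2} is a very general abelian threefold blown up
along a curve. It is found by deforming abelian varieties together with
their real subtori, and the curve is built from Bertini's theorem and a
series of uniform estimates for angles and radii. Duval (\cite[\S2]{D})
gives a short account of the effect of a blow-up on a dense line in an
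abelian surface. This does not cover the lines which are not dense, and
these cause most of the work in \cite{W2}.

Here we use one explicit Jacobian and translates of its own curve. The
deformation argument is replaced by a $3\times3$ determinant, and the
estimates by the observation that the translates of one open set cover a
compact space. The resulting manifold is defined over a number field;
whether this can be achieved was left open in the last section of
\cite{W2}.

We obtain Winkelmann's result in full:

\begin{maintheorem}
There are a projective manifold $X$ and a hypersurface $Z\subset X$ such
that each point of $X$ lies on an entire curve which is dense in $X$ for
the euclidean topology, whereas all Brody curves in $X$ lie in $Z$.
\end{maintheorem}

\section{Proof of the Main theorem}
Let $C$ be the smooth projective curve of genus three with affine equation
$y^2=x^7-1$. Its Jacobian is $A=\C^3/\Gamma$, where $\Gamma$ is the
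period lattice of the basis
\[
\omega=(1,\,x^2,\,x)\,\frac{dx}{y}
\]
of holomorphic one-forms. We embed $C$ in $A$ by
$q\mapsto\int_\infty^q\omega$ and identify all tangent spaces of $A$ with
$\C^3$. At an affine point $(x,y)$ the tangent line of $C$ is then
$\C\cdot(1,x^2,x)$.

We prove the Main theorem in the following form.

\begin{theorem}\label{thm}
There are torsion points $t_1,\ldots,t_N\in A$ such that the curves
$C+t_j$ are pairwise disjoint and the blow-up $\beta:X\to A$ along their
union $S$ satisfies:
\begin{enumerate}
\item Every point of $X$ lies on an entire curve with dense image.
\item The union of all Brody curves in $X$ is the exceptional divisor
$Z=\beta^{-1}(S)$.
\end{enumerate}
\end{theorem}

The plan is that of \cite{W2}. A line in $A$ does not lift to a Brody
curve if its closure meets the center transversally (\S\ref{s-local}).
So one arranges that all these closures have real dimension at least four
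(\S\ref{s-three}) and that the center meets all real affine $4$-planes
transversally (\S\ref{s-four}). These three sections are independent of
each other.

The group $\C^3$ acts on $A$ by translations. For $a\in A$ and a real
subspace $V\subset\C^3$ we write $a+V\subset A$ for the $V$-orbit of $a$.
If $\dim_\R V=4$, we say that a smooth curve $Y\subset A$ \emph{cuts}
$a+V$ if there is a point $p\in Y\cap(a+V)$ with $T_pY\oplus V=\C^3$.

\begin{proof}
Take $t_1,\dots,t_N$ from Proposition~\ref{four}. Then $S$ is a smooth
curve, so $X$ is a projective manifold and $Z$ is a hypersurface.

$(1)$. Let $\hat p\in X$ and $p=\beta(\hat p)$. If $p\in S$, choose
$w\in\C^3\setminus T_pS$ representing the point $\hat p$ of
$\beta^{-1}(p)=\P(\C^3/T_pS)$. Otherwise put $w=0$. By Kronecker's theorem
there is a vector $\tau\in\C^3$ whose integer multiples are dense in $A$.
Define $g:\C\to A$ by
\[
g(z)=p+z\tau+\frac{\sin\pi z}{\pi}\,(w-\tau).
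\]
The set $g(\Z)=p+\Z\tau$ is dense in $A$. In particular
$g(\C)\not\subset S$, so $g$ lifts to a holomorphic map $f:\C\to X$. Its
image is dense, because $\beta$ identifies the dense open set
$X\setminus Z$ with $A\setminus S$. Finally, $g(0)=p$ and $g'(0)=w$ give
$f(0)=\hat p$.

$(2)$. The fibers of $Z\to S$ are projective lines, so $Z$ is covered by
Brody curves. Suppose that $f$ is a Brody curve with $f(\C)\not\subset Z$.
The derivative of $\beta\circ f$ is a bounded holomorphic map
$\C\to\C^3$, hence a constant $v$. Thus $\beta(f(z))=a+zv$ for some
$a\in A$, and $v\neq0$ because $\beta$ is injective outside $Z$.

The closure of the image of $\C v$ in $A$ is a real subtorus $K$, and its
Lie algebra contains the complex line $\C v$. Proposition~\ref{three}
gives $\dim_\R K\ge4$. Choose a real four-dimensional subspace $V$ with
$\C v\subset V\subset\operatorname{Lie}(K)$. Then $a+\C v$ is dense in
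$a+V$, and $S$ cuts $a+V$ by Proposition~\ref{four}. By
Proposition~\ref{local}, $\|f'\|$ is unbounded, a contradiction.
\end{proof}

\section{Lines and blow-ups}\label{s-local}
In place of the sequences of discs used in \cite{W2} and \cite{D}, it is
enough to write down one vector field in one chart.

\begin{proposition}\label{local}
Let $\beta:X\to A$ be the blow-up along a smooth curve $S$, and let
$f:\C\to X$ be holomorphic with $\beta(f(z))=a+zv$, $v\ne0$. Let
$V\supset\C v$ be a real four-dimensional subspace such that $a+\C v$ is
dense in $a+V$ and $S$ cuts $a+V$. Then $\|f'\|$ is unbounded.
\end{proposition}
\begin{proof}
Let $\xi$ be the lift of the constant vector field $v$ to
$X\setminus\beta^{-1}(S)\simeq A\setminus S$. Wherever $\xi(f(z))$ is
defined, it equals $f'(z)$. By density and continuity it therefore
suffices to show that $\|\xi\|$ is unbounded over $(a+V)\setminus S$.

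Take $p\in S\cap(a+V)$ with $T_pS\oplus V=\C^3$. Since $v\notin T_pS$,
there are holomorphic coordinates $(u_1,u_2,u_3)$ centered at $p$ in which
\[
S=\{u_1=u_2=0\},\qquad v=\partial/\partial u_1 .
\]
(Use $u\mapsto s(u_3)+u_1v+u_2v'$, where $s$ parametrizes $S$ near $p$
and $v,v',s'(0)$ is a basis of $\C^3$.) In the chart $(h,u_2,u_3)$ of $X$
given by $u_1=hu_2$ we have
\[
\xi=\frac1{u_2}\,\frac{\partial}{\partial h}.
\]
As $T_pS\oplus V=\C^3$, the map $w\mapsto(u_1,u_2)(p+w)$ is a local
diffeomorphism $(V,0)\to(\C^2,0)$. Hence $p+V=a+V$ contains points tending
to $p$ with $u_1=0$ and $u_2\neq0$. Their preimages in $X$ have $h=0$, so
they converge to the origin of the chart. Along them $\|\xi\|\to\infty$.
\end{proof}

\section{Ruling out small real subtori}\label{s-three}
We use the classical complex multiplication of $A$ by the seventh
cyclotomic field. The linear algebra below is the usual argument for Moore
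determinants; for cyclic extensions in characteristic zero see \cite{ALR}.

\begin{proposition}\label{three}
Any three $\R$-linearly independent vectors of $\Gamma$ form a complex
basis of $\C^3$. Consequently, the Lie algebra of a real subtorus of $A$
of dimension at most three contains no complex line.
\end{proposition}
\begin{proof}
Let $\zeta=e^{2\pi i/7}$ and $F=\Q(\zeta)$, and let $\sigma$ be the
automorphism of $F$ with $\sigma\zeta=\zeta^3$. Then
$\sigma^2\zeta=\zeta^2$, and $\sigma^3$ is complex conjugation.
The automorphism $(x,y)\mapsto(\zeta x,y)$ of $C$ acts on $\omega$ by
$T=\operatorname{diag}(\zeta,\sigma\zeta,\sigma^2\zeta)$, so
$T\Gamma=\Gamma$. Some vector of $\Gamma$ has no zero coordinate.
Rescaling the coordinates, for this proof only, we may assume that it is
$(1,1,1)$. Applying all rational polynomials in $T$ to it gives
\[
\Q\Gamma\supset\{(\alpha,\sigma\alpha,\sigma^2\alpha):\alpha\in F\},
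\]
and equality holds since both sides have dimension six over $\Q$.

Thus a $3\times 3$ matrix $M$ with columns in $\Gamma$ has rows
$r,\sigma r,\sigma^2r$ for some $r\in F^3$. Suppose that $\det M=0$. Then
one of the rows lies in the $F$-span $W$ of the preceding ones. It follows
that $\sigma W\subset W$, so $W$ contains the rows of both $M$ and
$\overline M=\sigma^3M$. Since $\dim_FW\le2$, there is a non-zero column
vector $b\in F^3$ with $Mb=\overline Mb=0$. Then $M$ annihilates $b$ and
$\bar b$, hence $\operatorname{Re}b$ and $\operatorname{Im}b$. So its
columns are linearly dependent over $\R$. This proves the first assertion.

The Lie algebra of a real subtorus is spanned by vectors of $\Gamma$. If
its dimension is at most three, it therefore lies in the real span of a
complex basis, and such a span contains no complex line.
\end{proof}

\section{Cutting all real four-planes}\label{s-four}
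Disjoint translates and the compactness of the Grassmannian already occur
in \cite{W2}. The point here is that a single curve serves for all
directions, and that position and direction can be treated together.

\begin{proposition}\label{four}
There are torsion points $t_1,\dots,t_N\in A$ such that the curves $C+t_j$
are pairwise disjoint and their union cuts $a+V$ for every $a\in A$ and
every real four-dimensional subspace $V\subset\C^3$.
\end{proposition}
\begin{proof}
Let $G$ be the Grassmannian of these subspaces and let
\[
\Omega=\{(a,V)\in A\times G:\ C\text{ cuts }a+V\}.
\]
This set is open. Indeed, the map $(q,V,w)\mapsto(q+w,V)$, defined for
$q\in C$, $V\in G$ and $w\in V$, is a local diffeomorphism precisely where
$T_qC\oplus V=\C^3$, and $\Omega$ is the image of that locus.

Moreover, $\Omega$ projects onto $G$. To see this, write
$V=\{\operatorname{Re}\lambda=\operatorname{Re}\mu=0\}$ with complex
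linear forms $\lambda,\mu$ which are independent over $\R$. The rational
function $\lambda(1,x^2,x)/\mu(1,x^2,x)$ is not a real constant. So it
has a non-real value at some affine point $q=(x,y)\in C$ where the
denominator does not vanish. On a non-zero vector of $T_qC$ the forms
$\lambda$ and $\mu$ then cannot both be purely imaginary. Hence
$T_qC\cap V=0$, that is, $(q,V)\in\Omega$.

The curves $C+t$ and $C+t'$ are disjoint unless $t-t'$ lies in
$D=\{q-q':q,q'\in C\}$, which is a closed subvariety of dimension at most
two. Let $B_1,B_2,\ldots$ be a base of non-empty open sets of $A$. Since
torsion points are dense, we can choose inductively torsion points
\[
t_j\in B_j\setminus\bigcup_{i<j}(t_i+D).
\]
The sequence $(t_j)$ is dense and the curves $C+t_j$ are pairwise disjoint.

Now $C+t_j$ cuts $a+V$ if and only if $(a,V)$ belongs to the open set
$\Omega_j=\{(a,V):(a-t_j,V)\in\Omega\}$. Every fiber of $\Omega\to G$ is a
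non-empty open subset of $A$ and $(t_j)$ is dense, so the $\Omega_j$ cover
$A\times G$. By compactness, $\Omega_1,\dots,\Omega_N$ suffice for some
$N$.
\end{proof}

\section{Brody curves and rational points}
Winkelmann points out in \cite{W2} that an example over a number field
would have a Zariski dense set of rational points, but his very general
choice of the abelian threefold does not provide such an example.
Theorem~\ref{thm} does.

\begin{corollary}
There is a smooth projective threefold $X$ over a number field
$k\subset\C$ such that $X(k)$ is Zariski dense and $X(\C)$ satisfies the
conclusion of the Main theorem.
\end{corollary}
\begin{proof}
The embedding $C\subset A$ is defined over $\Q$ and the $t_j$ are torsion
points. So $S$, $X$ and $Z$ are defined over a number field $k$. Every
abelian variety over a number field has a Zariski dense set of rational
points over some finite extension (see \cite[\S3]{HT}). After enlarging
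$k$, the $k$-points are therefore Zariski dense in
$A\setminus S\simeq X\setminus Z$.
\end{proof}

Thus Zariski density of rational points does not imply that the union of
the Brody curves is Zariski dense. This supports the suggestion in
\cite{W2} that the analogy with rational points should be drawn with
arbitrary entire curves.

\end{document}
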